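\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\Gamma^1}
\newcommand{\Gb}{\Gamma^2}
\newcommand{\re}{\mathrm{Re}\,}

\title{A Short Proof of Uniqueness at Fixed Energy for\\
de Sitter-Reissner-Nordstr\"om Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem stated by Daud\'e and Nicoleau. The parameters
$M,Q^2,\Lambda$ of a de Sitter-Reissner-Nordstr\"om black hole are determined by any one of the
scattering coefficients $T(\lambda,n)$, $L(\lambda,n)$, $R(\lambda,n)$ of massless Dirac fields,
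given at one energy $\lambda\neq0$ for $n$ in a set that satisfies the M\"untz condition. We reduce
the three cases to that of $T$. An energy estimate gives the leading term of $T$ at large angular
momentum, and the monotonicity of a function of one real variable shows that this term identifies
the black hole. No inverse spectral theory is needed. The argument also settles the case of the
transmission coefficient, whose original proof is known to be incomplete.
\end{abstract}

\section{Introduction}

Since a black hole cannot be inspected from the inside, its parameters have to be read from its
effect on the fields around it. For Dirac waves outside a de Sitter-Reissner-Nordstr\"om (dS-RN)
black hole, Daud\'e and Nicoleau first did this with data at high energies or on an interval of
energies \cite{DN1}, and then with data at a single energy \cite{DN2}. Their fixed energy method was
later localized near the horizons \cite{DGN}, and extended to rotating black holes \cite{DN3} and to
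massive charged fields \cite{Go}. Our purpose is to prove the main theorem of \cite{DN2} by a
shorter and more elementary route.

\subsection{de Sitter-Reissner-Nordstr\"om black holes}

For $M>0$, $Q\in\R$ and $\Lambda>0$, put
$$
F(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda}{3}r^2 .
$$
We suppose that $F$ has at least two positive zeros, and that the two largest ones $r_-<r_+$ are
simple. This covers the black holes of \cite{DN2}, and allows $Q=0$ as well. The exterior region is
$\R\times\,]r_-,r_+[\,\times S^2$, with metric $F\,dt^2-F^{-1}dr^2-r^2g_{S^2}$. We write
$k_\pm=\frac12|F'(r_\pm)|>0$ for the absolute values of the surface gravities. A Regge-Wheeler
variable $x\in\R$ is any primitive of $1/F$ on $]r_-,r_+[$. The geometry enters the Dirac equation
through the potential
$$
a(x)=\frac{\sqrt{F(r(x))}}{r(x)} .
$$

\subsection{The scattering coefficients and statement of the result}

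After separation of variables, a massless Dirac field with energy $\lambda\in\R$ and angular
momentum $z=n\in\N^*$ obeys
\begin{equation}\label{Dirac}
\big[-i\Ga\partial_x-z\,a(x)\Gb\big]\psi=\lambda\psi,\qquad
\Ga=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \Gb=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Let $F_L$ and $F_R$ be the matrix solutions that behave like $e^{i\lambda x\Ga}(I_2+o(1))$ at
$+\infty$ and at $-\infty$ respectively. As in \cite{DN2}, the transmission and reflection
coefficients are defined by
$$
F_L=F_RA_L,\quad A_L(\lambda,z)=\begin{pmatrix}a_{L1}&a_{L2}\\a_{L3}&a_{L4}\end{pmatrix},\qquad
T=\frac1{a_{L1}},\quad L=\frac{a_{L3}}{a_{L1}},\quad R=-\frac{a_{L2}}{a_{L1}} .
$$
A tilde will mark the objects attached to a second black hole or a second potential.

\begin{theorem}\label{Main}
Take two dS-RN black holes, an energy $\lambda\in\R\setminus\{0\}$, and a set
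$\mathcal L\subset\N^*$ with $\sum_{n\in\mathcal L}1/n=\infty$. Suppose that, for some $c\in\R$,
one of the following holds:
\begin{align*}
(i)\quad&T(\lambda,n)=\tilde T(\lambda,n)&&\text{for all }n\in\mathcal L,\\
(ii)\quad&L(\lambda,n)=e^{-2i\lambda c}\tilde L(\lambda,n)&&\text{for all }n\in\mathcal L,\\
(iii)\quad&R(\lambda,n)=e^{2i\lambda c}\tilde R(\lambda,n)&&\text{for all }n\in\mathcal L.
\end{align*}
Then $M=\tilde M$, $Q^2=\tilde Q^2$, $\Lambda=\tilde\Lambda$, and there is $\sigma\in\R$ such that
$a(x)=\tilde a(x+\sigma)$ for all $x\in\R$.
\end{theorem}

Two comments will place this statement with respect to earlier work.

\medskip
1) This is Theorem 1.1 of \cite{DN2}. Case (i) rests there on Proposition 3.13, which recovers the
zeros of $a_{L3}(\lambda,z)$ from those of
$a_{L3}(\lambda,z)\overline{a_{L3}(\lambda,\bar z)}$. This product only gives them up to complex
conjugation. Daud\'e, Gobin and Nicoleau point out in \cite[Remark 1.2]{DGN} that the proof is
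incomplete, and they obtain a substitute that needs finitely many reflection coefficients and a
condition on the surface gravities. For massive charged fields, the transmission problem is listed
as open in \cite[Remark 1.2]{Go}. The statement in \cite{DN3} does mention transmission data, but
these are whole operators on two azimuthal modes. We know of no earlier complete proof of (i).

\medskip
2) In case (i) one has to use the special form of the potential, because $a(x)$ and $a(-x)$ always
have the same transmission coefficients (Remark \ref{Mirror}). In cases (ii) and (iii), the proof of
\cite{DN2} applies to general potentials with exponential tails. We recover this extension in
Section \ref{General}, which is not needed for Theorem \ref{Main}.

\subsection{Overview of the proof}

The first step is borrowed from \cite{DN2}, and goes back to Regge \cite{Re} and Ramm \cite{Ra}. One
lets $z$ be complex, and finds that each of the three hypotheses determines the entire function
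$a_{L1}(\lambda,\cdot)$.

The second step is the leading term of $a_{L1}$ as $z\to+\infty$. At fixed energy, the formula is
contained in \cite[Theorem 4.19]{DN2}. It is obtained there from a Liouville transformation,
singular Sturm-Liouville equations and term by term estimates of the Jost series. We deduce it
instead from one energy identity, by comparison with a purely exponential potential. The latter is
Demkov's solvable two-level model \cite{De} with imaginary coupling. Its use for exponential tails is
familiar in the physics literature, see for instance \cite{YGJ}.

The third step is where our route differs most from the earlier ones, which solve an inverse
spectral problem at this point. We read four real numbers from the leading term. One of them appears
only as a phase, and a continuity argument removes its ambiguity modulo $2\pi$. A short computation
then shows that these four numbers determine $F$.

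From the literature we use only the Blaschke condition, Hadamard's factorization and standard
formulae for the Gamma and Bessel functions. Each is recalled where it is needed. Section
\ref{Direct} sets up the direct problem, and Sections \ref{Complex}, \ref{Asympt} and \ref{Inverse}
carry out the three steps.

\section{The direct problem}\label{Direct}

\subsection{The potential}

In the variable $u=1/r$, we have $a^2=P(u)$ and $du/dx=-P(u)$, where
$$
P(u)=u^2F(1/u)=Q^2u^4-2Mu^3+u^2-\frac\Lambda3 .
$$
Put $\ell=1/r_--1/r_+>0$. From now on $t$ denotes the variable given by $u=1/r_--\ell t$, which
increases from $0$ to $1$ as $x$ runs over $\R$. Set $W(t)=P(1/r_--\ell t)/\ell$. This polynomial
vanishes at $0$ and $1$, with slopes $2k_-$ and $-2k_+$, and its coefficient of $t^4$ is
$\gamma=Q^2\ell^3\geq0$. Therefore
\begin{equation}\label{W}
\begin{gathered}
\frac{dt}{dx}=W(t),\qquad a^2=\ell\,W(t),\qquad W(t)=t(1-t)N(t),\\
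N(t)=2k_-(1-t)+2k_+t+\gamma\,t(1-t).
\end{gathered}
\end{equation}
Integration gives $2k_-x=\log t+\mathrm{const}+O(t)$ near $t=0$, and a similar formula near $t=1$.
Hence there are constants $a_\pm>0$ such that
\begin{equation}\label{Tails}
a(x)=a_\pm e^{-k_\pm|x|}+O(e^{-3k_\pm|x|}),\qquad x\to\pm\infty .
\end{equation}
We call \emph{admissible} any positive continuous function on $\R$ that satisfies \eqref{Tails} for
some $a_\pm,k_\pm>0$. To such a function we attach the numbers
\begin{equation}\label{Numbers}
A=\int_\R a(x)\,dx,\qquad \beta=\frac1{2k_-}+\frac1{2k_+},\qquad
D=\frac{\log a_-}{k_-}+\frac{\log a_+}{k_+} .
\end{equation}
Until Section \ref{BH}, the potentials are only assumed to be admissible.

\subsection{The propagator}

Let $\lambda\in\R$ and $z\in\C$. The substitution $\psi=e^{i\lambda x\Ga}\phi$ turns \eqref{Dirac}
into
$$
\phi'=zV(x)\phi,\qquad
V(x)=a(x)\begin{pmatrix}0&ie^{-2i\lambda x}\\-ie^{2i\lambda x}&0\end{pmatrix}.
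$$
Let $U(x,y)$ be the matrix that maps $\phi(y)$ to $\phi(x)$. The $j$-th term of its Picard series is
bounded by $(A|z|)^j/j!$. So $U(x,y)$ is defined for all $x,y\in[-\infty,+\infty]$, is entire in
$z$, is continuous in $(\lambda,z)$, and equals $I_2$ at $z=0$. We have
$$
F_L(x)=e^{i\lambda x\Ga}U(x,+\infty),\qquad F_R(x)=e^{i\lambda x\Ga}U(x,-\infty),\qquad
A_L=U(-\infty,+\infty).
$$

\begin{lemma}\label{Basic}
(a) $\det U=1$ and $\|U(x,y)\|\leq\exp\big|\re z\int_x^ya\big|$. In particular,
$|a_{Lj}|\leq e^{A|\re z|}$.

(b) Replacing $z$ by $-z$ conjugates $U$ by $\Ga$. In particular, $a_{L1}$ is even in $z$.

(c) $a_{L4}(\lambda,z)=\overline{a_{L1}(\lambda,\bar z)}$ and
$a_{L2}(\lambda,z)=\overline{a_{L3}(\lambda,\bar z)}$. For real $z$, we have $|a_{L1}|\geq1$.

(d) $a_{L1}(\lambda,0)=1$ and $a_{L1}(0,z)=\cosh(Az)$.
\end{lemma}

\begin{proof}
The matrix $V$ is traceless and Hermitian, with norm $a$. Thus
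$|(|\phi|^2)'|\leq2|\re z|\,a\,|\phi|^2$, and (a) follows. The relations $\Ga V\Ga=-V$ and
$\Gb\overline V\Gb=V$ give (b) and the two identities in (c). For real $z$, the equality
$\det A_L=1$ then reads $|a_{L1}|^2=1+|a_{L3}|^2$. Finally, if $\lambda=0$ then $V=aV_0$ with $V_0$
constant, off-diagonal and of square $I_2$, so that $A_L=e^{-zAV_0}$.
\end{proof}

\section{Complexification of the angular momentum}\label{Complex}

We recall two classical facts. First, the zeros $z_j$ of a nonzero bounded holomorphic function on
$\{\re z>0\}$ satisfy the Blaschke condition $\sum\re z_j/(1+|z_j|^2)<\infty$
(\cite[Theorem 15.23]{Ru}, after a conformal map). Second, two nonzero entire functions of
exponential type that have the same zeros, with multiplicities, differ by a factor $e^{bz+b'}$
(Hadamard, \cite[Theorem 2.7.1]{Bo}).

\begin{prop}\label{Reduction}
Each of the hypotheses (i), (ii), (iii) implies that
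$a_{L1}(\lambda,z)=\tilde a_{L1}(\lambda,z)$ for all $z\in\C$.
\end{prop}

\begin{proof}
According to the case, let $h(z)$ be
$$
a_{L1}-\tilde a_{L1},\qquad
a_{L3}\tilde a_{L1}-e^{-2i\lambda c}\tilde a_{L3}a_{L1},\qquad\text{or}\qquad
a_{L2}\tilde a_{L1}-e^{2i\lambda c}\tilde a_{L2}a_{L1}.
$$
The function $e^{-(A+\tilde A)z}h(z)$ is bounded for $\re z>0$ and vanishes on $\mathcal L$. The
Blaschke condition fails, so $h\equiv0$. This settles case (i).

Since $\det A_L=1$, the function $a_{L1}$ shares no zero with $a_{L2}$ or with $a_{L3}$, and the
same holds with tildes. In cases (ii) and (iii), the identity $h\equiv0$ therefore shows that
$a_{L1}$ and $\tilde a_{L1}$ have the same zeros, with multiplicities. So
$a_{L1}=e^{bz+b'}\tilde a_{L1}$. Both functions are even and equal to $1$ at $z=0$, hence the
factor is $1$.
\end{proof}

\section{Large $z$ asymptotics of the transmission coefficient}\label{Asympt}

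\subsection{An energy estimate}

Let $z>0$. The first column $(f_1,f_2)$ of $F_L$ satisfies $f_1'=i\lambda f_1+izaf_2$ and
$f_2'=-i\lambda f_2-izaf_1$. We remove its growth by setting
$$
s(x)=z\int_x^{+\infty}a,\qquad p=e^{-s}(f_1-if_2),\qquad q=e^{-s}(f_1+if_2).
$$
Then
\begin{equation}\label{pq}
p'=i\lambda q,\qquad q'=i\lambda p+2za\,q,\qquad
e^{-i\lambda x}(p,q)\to(1,1)\ \text{ as }x\to+\infty .
\end{equation}

\begin{lemma}\label{Energy}
Let $(p,q)$ and $(p_0,q_0)$ satisfy \eqref{pq} with potentials $a$ and $a_0$, which may be any
positive continuous functions on $\R$ integrable near $+\infty$. Then, for $x\leq y$,
\begin{gather}
|p|^2+|q|^2\leq2,\qquad \int_\R a|q|^2\leq\frac1{2z},\label{E1}\\
|p(y)-p(x)|^2\leq\frac{\lambda^2}{2z}\int_x^y\frac1a,\qquad
|p(y)-p_0(y)|^2\leq16z\int_y^{+\infty}|a-a_0| .\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
We have $(|p|^2+|q|^2)'=4za|q|^2\geq0$, and $|p|^2+|q|^2\to2$ at $+\infty$. This gives \eqref{E1}.
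The first bound in \eqref{E2} follows from $p'=i\lambda q$, the Cauchy-Schwarz inequality and
\eqref{E1}. For the second, note that $E=|p-p_0|^2+|q-q_0|^2$ tends to $0$ at $+\infty$, and that
$$
E'=4za|q-q_0|^2+4z(a-a_0)\,\re\big(q_0\,\overline{(q-q_0)}\big)\geq-16z|a-a_0|,
$$
because $|q|,|q_0|\leq\sqrt2$. Integrate from $y$ to $+\infty$.
\end{proof}

\subsection{The leading term}

\begin{theorem}\label{Leading}
Let $a$ be admissible. As $z\to+\infty$, uniformly for $\lambda$ in bounded subsets of $\R$,
$$
a_{L1}(\lambda,z)=\tfrac12\,G(\lambda)\,e^{Az}\,z^{2i\lambda\beta}\,e^{i\lambda D}
\big(1+O(z^{-1/4})\big),
$$
where
$$
G(\lambda)=\frac1\pi\prod_\pm\Gamma\Big(\frac12-\frac{i\lambda}{k_\pm}\Big)(2k_\pm)^{-i\lambda/k_\pm},
\qquad
|G(\lambda)|^{-2}=\cosh\frac{\pi\lambda}{k_-}\,\cosh\frac{\pi\lambda}{k_+}.
$$
\end{theorem}

\begin{proof}
The value of $|G|$ comes from $|\Gamma(\frac12+iy)|^2=\pi/\cosh(\pi y)$. We also use the following
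properties of the modified Bessel functions \cite[Chapter 5]{Le}:
\begin{gather*}
I_\nu'=I_{\nu+1}+\frac\nu sI_\nu,\qquad I_{\nu+1}'=I_\nu-\frac{\nu+1}sI_{\nu+1},\\
I_\nu(s)\sim\frac{(s/2)^\nu}{\Gamma(\nu+1)}\quad(s\to0^+,\ \re\nu>-1),\qquad
I_\nu(s)\sim\frac{e^s}{\sqrt{2\pi s}}\quad(s\to+\infty).
\end{gather*}
Set
$$
C_\pm=\frac1{\sqrt\pi}\,\Gamma\Big(\frac12-\frac{i\lambda}{k_\pm}\Big)
\Big(\frac{za_\pm}{2k_\pm}\Big)^{i\lambda/k_\pm},
\qquad\text{so that}\quad C_+C_-=G(\lambda)z^{2i\lambda\beta}e^{i\lambda D}.
$$

We first treat the end $+\infty$. Take $a_0(x)=a_+e^{-k_+x}$ on all of $\R$, and put
$s=za_0(x)/k_+$ and $\nu=-\frac12-i\lambda/k_+$. Since $d/dx=-k_+s\,d/ds$, the formulae above show
that
$$
(p_0,q_0)=C_+\,e^{-s}\sqrt{\pi s/2}\;\big(I_\nu(s)+I_{\nu+1}(s),\ I_\nu(s)-I_{\nu+1}(s)\big)
$$
satisfies \eqref{pq} with potential $a_0$, and that $p_0(-\infty)=C_+$. Let $y=(\log z)/(2k_+)$. By
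\eqref{Tails},
$$
\int_{-1}^y\frac1a=O(z^{1/2}),\qquad \int_{-\infty}^y\frac1{a_0}=O(z^{1/2}),\qquad
\int_y^{+\infty}|a-a_0|=O(z^{-3/2}).
$$
For $|x|\leq1$ and large $z$, three applications of \eqref{E2} give
$$
|p(x)-C_+|\leq|p(x)-p(y)|+|p(y)-p_0(y)|+|p_0(y)-p_0(-\infty)|=O(z^{-1/4}),
$$
uniformly for bounded $\lambda$.

Now let $(\check p,\check q)$ be the solution of \eqref{pq} for the potential $\check a(x)=a(-x)$.
The same argument gives $\check p(x)=C_-+O(z^{-1/4})$ for $|x|\leq1$. Moreover
\begin{equation}\label{Pairing}
p(x)\check p(-x)+q(x)\check q(-x)=2e^{-Az}a_{L1}(\lambda,z)\qquad\text{for all }x\in\R .
\end{equation}
Indeed, the left side has zero derivative by \eqref{pq}. As $x\to-\infty$, it equals
$e^{-i\lambda x}(p+q)+o(1)=2e^{-Az}e^{-i\lambda x}f_1+o(1)$, and $e^{-i\lambda x}f_1\to a_{L1}$.

Average \eqref{Pairing} over $[-1,1]$. The second term contributes $O(1/z)$, by \eqref{E1} and the
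Cauchy-Schwarz inequality. Hence $2e^{-Az}a_{L1}=C_+C_-+O(z^{-1/4})$. This proves the theorem, since
$|C_+C_-|=|G(\lambda)|$ is bounded below for bounded $\lambda$.
\end{proof}

\begin{remark}\label{Mirror}
Identity \eqref{Pairing} is symmetric in $a$ and $\check a$, so these two potentials have the same
transmission coefficients.
\end{remark}

\section{The inverse scattering problem}\label{Inverse}

\subsection{Four invariants}

\begin{prop}\label{Invariants}
Let $a,\tilde a$ be admissible, and suppose that
$a_{L1}(\lambda,\cdot)=\tilde a_{L1}(\lambda,\cdot)$ for one real $\lambda\neq0$. Then
$$
A=\tilde A,\qquad \{k_-,k_+\}=\{\tilde k_-,\tilde k_+\},\qquad D=\tilde D .
$$
\end{prop}

\begin{proof}
We compare the leading terms given by Theorem \ref{Leading}. Their moduli give $A=\tilde A$ and
$|G(\lambda)|=|\tilde G(\lambda)|$. It follows that $z^{2i\lambda(\beta-\tilde\beta)}$ has a limit
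as the real variable $z$ tends to $+\infty$, which forces $\beta=\tilde\beta$. Since
$$
2|G(\lambda)|^{-2}=\cosh(2\pi\lambda\beta)+\cosh\Big(\frac{\pi\lambda}{k_-}-\frac{\pi\lambda}{k_+}\Big),
$$
the quantity $|1/k_--1/k_+|$ is also the same for both potentials. So
$\{k_-,k_+\}=\{\tilde k_-,\tilde k_+\}$, and therefore $G=\tilde G$ at every energy.

To obtain $D$, we let the energy vary. By Lemma \ref{Basic}(c), the ratio
$a_{L1}(\omega,z)/\tilde a_{L1}(\omega,z)$ is continuous and nowhere zero for $(\omega,z)\in\R^2$.
Write it as $e^{\theta(\omega,z)}$, with $\theta$ continuous and $\theta(0,0)=0$. The ratio equals
$1$ on the lines $z=0$ and $\omega=0$ by Lemma \ref{Basic}(d), and on the line $\omega=\lambda$ by
hypothesis. The union of these three lines is connected, so $\theta$ vanishes on it.

By Theorem \ref{Leading}, $\exp\big(\theta(\omega,z)-i\omega(D-\tilde D)\big)\to1$ as $z\to+\infty$,
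uniformly for $\omega$ between $0$ and $\lambda$. The exponent is continuous in $\omega$ and
vanishes at $\omega=0$. For large $z$ it is thus the principal logarithm of this expression, and so
it tends to $0$. Taking $\omega=\lambda$, we get $\lambda(D-\tilde D)=0$.
\end{proof}

\subsection{Recovery of the black hole}\label{BH}

We return to the potentials \eqref{W}.

\begin{lemma}\label{Monotone}
The numbers $A$, $D$ and the unordered pair $\{k_-,k_+\}$ determine $\gamma$ and $\ell$.
\end{lemma}

\begin{proof}
Fix $k_\pm$, and regard $W$ and $N$ as depending on the parameter $\gamma\geq0$. Let $x_-$ and $x_+$
be the points where $t=\varepsilon$ and $t=1-\varepsilon$. As $\varepsilon\to0$, \eqref{Tails} and
\eqref{W} give
$$
D=x_+-x_-+\sum_\pm\frac{\log a(x_\pm)}{k_\pm}+o(1),\qquad a(x_\pm)^2\sim2k_\pm\ell\varepsilon .
$$
Since $dx=dt/W$, we obtain $A=\sqrt\ell\,J(\gamma)$ and $D=\beta\log\ell+K(\gamma)$, where
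$$
J(\gamma)=\int_0^1\frac{dt}{\sqrt W},\qquad
K(\gamma)=\lim_{\varepsilon\to0}\Big[\int_\varepsilon^{1-\varepsilon}\frac{dt}{W}
+\sum_\pm\frac{\log(2k_\pm\varepsilon)}{2k_\pm}\Big].
$$
The substitution $t\mapsto1-t$ shows that $J$ and $K$ are unchanged when $k_-$ and $k_+$ are
exchanged. Eliminating $\ell$, we find
$$
D-2\beta\log A=K(\gamma)-2\beta\log J(\gamma).
$$
It suffices to show that the right side is strictly decreasing in $\gamma$, for then $\gamma$ is
determined, and so is $\ell=A^2/J(\gamma)^2$.

Put $m=2k_-+2k_++\gamma$. Since $N=2k_-(1-t)^2+m\,t(1-t)+2k_+t^2>m\,t(1-t)$, we have
$$
-2J'(\gamma)=\int_0^1\frac{t(1-t)}{N}\,\frac{dt}{\sqrt W}<\frac{J(\gamma)}m .
$$
On the other hand, $\partial_\gamma(1/W)=-1/N^2$, and
$$
\beta=\Big[\frac{2t-1}{N}\Big]_{t=0}^{t=1}
=\int_0^1\frac{m-2\gamma t(1-t)}{N^2}\,dt\leq m\int_0^1\frac{dt}{N^2}=-mK'(\gamma).
$$
Hence $(K-2\beta\log J)'<-\beta/m+\beta/m=0$.
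\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Propositions \ref{Reduction} and \ref{Invariants} and Lemma \ref{Monotone} give
$\{k_-,k_+\}=\{\tilde k_-,\tilde k_+\}$, $\gamma=\tilde\gamma$ and $\ell=\tilde\ell$. By \eqref{W},
$\tilde W(t)$ is either $W(t)$ or $W(1-t)$. So there are a real number $v$ and a sign such that
$$
\tilde P(u)=P(v\pm u)
$$
as polynomials. Comparing the coefficients of $u$ and $u^2$ gives $P'(v)=0$ and $P''(v)=2$, that is
$$
v\,(1-3Mv+2Q^2v^2)=0,\qquad v\,(Q^2v-M)=0 .
$$
If $v\neq0$, these equations give $v=1/M$ and $Q^2=M^2$. In that case $P(u)=u^2(1-Mu)^2-\Lambda/3$
is invariant under $u\mapsto v-u$. Thus, whether $v$ vanishes or not, $\tilde P(u)$ is $P(u)$ or
$P(-u)$. The second possibility would give $\tilde M=-M<0$. Hence $\tilde P=P$, which means
$M=\tilde M$, $Q^2=\tilde Q^2$ and $\Lambda=\tilde\Lambda$. The two Regge-Wheeler variables are then
primitives of the same function. They differ by a constant $\sigma$, and $a(x)=\tilde a(x+\sigma)$.
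\end{proof}

\subsection{A complement on general potentials}\label{General}

We finish with the extension mentioned in comment 2). The argument is the one of
\cite[Section 5]{DN2}, which follows Freiling and Yurko \cite{FY}. The estimates it requires are
already available.

\begin{prop}
Two admissible potentials that satisfy (ii) or (iii), with $\lambda$ and $\mathcal L$ as in Theorem
\ref{Main}, are translates of each other.
\end{prop}

\begin{proof}
Replacing $\tilde a$ by $\tilde a(\cdot+c)$ multiplies $\tilde L$ by $e^{-2i\lambda c}$ and
$\tilde R$ by $e^{2i\lambda c}$, so we may take $c=0$. Proposition \ref{Reduction}, the identity
$h\equiv0$ in its proof and Lemma \ref{Basic}(c) then give $A_L=\tilde A_L$ for all $z$. We also have
$A=\tilde A$. Define $y=y(x)$ by $\int_{-\infty}^xa=\int_{-\infty}^y\tilde a$, and consider the
entire function of exponential type
$$
H(z)=U(x,-\infty)\,\tilde U(y,-\infty)^{-1}=U(x,+\infty)\,\tilde U(y,+\infty)^{-1}.
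$$
Let $Y$ be the matrix formed by the first column of $U(x,+\infty)$ and the second column of
$U(x,-\infty)$, and define $\tilde Y$ in the same way at $y$. Then $H\tilde Y=Y$ and
$\det\tilde Y=a_{L1}$. By Cramer's rule and Lemma \ref{Basic}(a), the entries of $H$ are at most
$2e^{Az}/|a_{L1}|$ in modulus for $z\geq0$. Theorem \ref{Leading} and Lemma \ref{Basic}(b),(c) now
show that $H$ is bounded on $\R$. It is bounded on $i\R$ by Lemma \ref{Basic}(a).

An entire function of exponential type that is bounded on both axes is constant, by the
Phragm\'en-Lindel\"of theorem in each quadrant \cite[Theorem 1.4.2]{Bo} and Liouville's theorem. So
$H\equiv I_2$, and the coefficient of $z$ gives $\int_{-\infty}^xV=\int_{-\infty}^y\tilde V$.
Differentiating in $x$ and using $\tilde a(y)y'=a(x)$, we get $e^{2i\lambda x}=e^{2i\lambda y}$.
Hence $y-x$ is a constant $\sigma$, and $a(x)=\tilde a(x+\sigma)$.
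\end{proof}

\noindent{\small Numbered statements in the papers above are cited from their arXiv versions.}

\end{document}
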